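\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\osc}{{\rm osc}}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exponential Decay of Correlations Does Not Imply\\ the Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a uniformly expanding $C^1$ map of the circle which preserves Lebesgue measure and has exponential decay of correlations for Lipschitz observables, but for which the central limit theorem fails for every Lipschitz observable that is not a coboundary. The empirical process does not converge either. The map can be made exponentially mixing of any prescribed finite order $r$, and we show that this gives no rate at all for mixing of order $r+1$. We also locate the smoothness threshold. If the derivative has modulus of continuity $o(|\log\delta|^{-1/2})$, exponential decay of correlations does imply the central limit theorem and the empirical process invariance principle. Our counterexamples miss this condition by an arbitrarily slowly growing factor.
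\end{abstract}

\section{Introduction}

Let $T$ be a map of the circle $\T=\R/\Z$, identified with $[0,1)$, which preserves Lebesgue measure $\lambda$. A function $\psi:\T\to\R$ defines a stationary process $X_i=\psi\circ T^i$, whose marginal distribution function we denote by $F$. We study the Birkhoff sums and the empirical process,
\[
S_nf=\sum_{i=0}^{n-1}f\circ T^i,\qquad
U_n(t)=\frac1{\sqrt n}\sum_{i=0}^{n-1}\left(1_{(-\infty,t]}(X_i)-F(t)\right),\quad t\in\R .
\]

Donsker's theorem on the weak convergence of $U_n$ was extended to functionals of $\phi$-mixing processes by Billingsley \cite{Bil68}, and to expanding maps with a spectral gap on functions of bounded variation by Collet, Martinez and Schmitt \cite{CMS04}. Dehling, Durieu and Voln\'y \cite{DDV09} showed that two pieces of information on Lipschitz observables are enough: the central limit theorem (CLT) and a bound on fourth moments. In \cite{DD11,DDT14} such moment bounds were derived from multiple mixing, that is, from the decay of correlations between several observables. The CLT itself is a consequence of exponential mixing of all orders, by a theorem of Bj\"orklund and Gorodnik \cite{BG20}.

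\medskip

The basic quantitative expression of chaos is a weaker property, the exponential decay of the correlation between \emph{two} Lipschitz observables. It is natural to ask whether this already gives the CLT, multiple mixing at an exponential rate, and hence the empirical process invariance principle. For smooth conservative systems such questions are raised in \cite{DKRH24,DDKN22}. Two results suggest a positive answer. Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKRH24} proved that an exponentially mixing, volume preserving $C^{1+\alpha}$ diffeomorphism is Bernoulli. A recent preprint \cite{OAI26} solves Rokhlin's problem by showing that a mixing transformation is mixing of all orders.

On the negative side, there are stationary sequences which are pairwise independent, or $r$-wise independent, and fail the CLT; see Janson \cite{Jan88}, Bradley \cite{Bra89}, and Bradley and Pruss \cite{BP09}. That independence concerns single coordinates. Exponential mixing asks for much more, since stretches of the orbit of length proportional to $n$ must be independent at distance $n$, up to an exponentially small error. We know of no earlier example of an exponentially mixing Lipschitz map for which the CLT fails for a Lipschitz observable, whatever the invariant measure.

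\medskip

In this paper we show that the answer is negative, even for uniformly expanding $C^1$ maps preserving Lebesgue measure, and we determine how much smoothness makes it positive for the two limit theorems. Write $\|f\|=\sup|f|+\Lip(f)$. We use the following two notions.

\begin{enumerate}
\item
The map $T$ is \emph{exponentially mixing of order} $r\ge2$ if there are $C>0$ and $\theta<1$ such that
\begin{equation}\label{mix}
\left|\int\prod_{i=1}^r f_i\circ T^{n_i}\,d\lambda-\prod_{i=1}^r\int f_i\,d\lambda\right|
\le C\,\theta^{\min_i(n_{i+1}-n_i)}\prod_{i=1}^r\|f_i\|
\end{equation}
for all Lipschitz functions $f_i$ and all $0\le n_1<\dots<n_r$. Order $2$ is exponential decay of correlations. It is implied by every higher order.

\item
A bounded function $f$ is \emph{regular} if there are $C,\beta>0$ such that for each $\varepsilon\in(0,1)$ some Lipschitz function $f_\varepsilon$ satisfies
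\begin{equation}\label{reg}
\sup|f_\varepsilon|\le C,\qquad \Lip(f_\varepsilon)\le C/\varepsilon,\qquad \|f-f_\varepsilon\|_1\le C\varepsilon^\beta .
\end{equation}
Regular functions form a linear space, which contains all H\"older functions and all functions of bounded variation. We call $\psi$ \emph{admissible} if it is Lipschitz on $[0,1)$ and $F$ is H\"older; an example is $\psi(x)=x$. The indicators of the sets $\{s<\psi\le t\}$ are then regular, with constants independent of $s$ and $t$. To see this, compose $\psi$ with a trapezoid of slope $1/\varepsilon$ and cut off near $0$.
\end{enumerate}

If (\ref{mix}) holds and $f$ is regular, then $\Cov(f,f\circ T^k)$ decays exponentially, and we put
\[
\sigma^2(f)=\lim_{n\to\infty}\frac1n\Var(S_nf)=\Var(f)+2\sum_{k\ge1}\Cov(f,f\circ T^k).
\]
Our main result is the following.

\begin{theorem}\label{thm1}
Let $r\ge2$, and let $\Lambda:(0,\infty)\to[1,\infty)$ tend to infinity at infinity. There is a $C^1$ map $T$ of the circle with $4/3\le T'\le4$ which preserves $\lambda$ and has the following properties.
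\begin{itemize}
\item[(i)] $T$ is exponentially mixing of order $r$.
\item[(ii)] For every regular $f$ with $\int f\,d\lambda=0$ and $\sigma(f)>0$, the sequence $S_nf/\sqrt n$ does not converge in distribution.
\item[(iii)] For every admissible $\psi$ and every $t$ with $0<F(t)<1$, the sequence $U_n(t)$ does not converge in distribution.
\item[(iv)] There is a constant $C$ such that, for $|x-y|=\delta>0$,
\[
|T'(x)-T'(y)|\le C\,\Lambda(|\log\delta|)\,|\log\delta|^{-1/2}.
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{cob}
If $f$ is regular and centered and $\sigma(f)=0$, then $S_nf$ is bounded in $L^2$. By Leonov's theorem \cite{Leo61}, $f=v\circ T-v$ with $v\in L^2$. Thus (ii) covers all regular observables except coboundaries.
\end{remark}

The same construction shows that the solution of Rokhlin's problem has no quantitative counterpart.

\begin{theorem}\label{thm2}
Let $r\ge2$, and let $(a_n)$ be any sequence tending to $0$. There are a $C^1$ map $T$ of the circle with $4/3\le T'\le 4$, preserving $\lambda$ and exponentially mixing of order $r$, and a H\"older function $f$ of mean zero, such that
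\[
\int f\cdot f\circ T^n\cdots f\circ T^{rn}\,d\lambda\ \ge\ a_n\quad\mbox{for infinitely many } n .
\]
\end{theorem}

The smoothness in Theorem \ref{thm1} is sharp, up to the factor $\Lambda$. We denote by $\omega_{T'}$ the modulus of continuity of $T'$.

\begin{theorem}\label{thm3}
Let $T$ be a $C^1$ map of the circle with $\min|T'|>1$ which preserves $\lambda$ and is exponentially mixing of order $2$. Assume that
\begin{equation}\label{modulus}
\omega_{T'}(\delta)=o\left(|\log\delta|^{-1/2}\right)\quad\mbox{as }\delta\to0 .
\end{equation}
Then $S_nf/\sqrt n$ converges in distribution to $N(0,\sigma^2(f))$ for every centered regular $f$. For every admissible $\psi$, the process $(U_n(t))_{t\in\R}$ converges in distribution to a centered Gaussian process with continuous paths.
\end{theorem}

\begin{remark}
It matters that both functions in a correlation are measured in the Lipschitz norm. A summable bound which is uniform over all bounded second functions gives the CLT by Gordin's martingale method \cite{Gor69,Liv96}. For invertible systems no such bound can hold for a nonconstant function, and (\ref{mix}) is the standard definition. Section \ref{examples} gives invertible versions of our examples. They are not volume preserving $C^{1+\alpha}$ diffeomorphisms, and we do not settle the question for that class.
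\end{remark}

We obtain Theorems \ref{thm1} and \ref{thm2} by perturbing the doubling map on a sequence of widely separated time scales. The perturbation on the scale $N$ creates a dependence between $r+1$ blocks of the orbit. This dependence cannot be seen from any $r$ stretches of length $N/4$, and it vanishes exactly at distances beyond a fixed multiple of $N$. It therefore does not slow down mixing of order $r$, although it changes the $(r+1)$-th moment of a normalized Birkhoff sum by a fixed amount.

The idea of a hierarchy of constraints invisible to $r$ observations goes back to \cite{Bra89,BP09}. To place the blocks in a stationary way with a finite range of dependence, we use the independence polynomial, as in Shearer's work on the local lemma \cite{She85,SS05}. The passage from Keane's $g$-measures \cite{Kea72} to $C^1$ maps is the one used by Quas \cite{Qua96}. We work with trigonometric polynomials instead of cylinder functions, which keeps the derivative continuous. The proof of Theorem \ref{thm3} combines the square summation of variations of Johansson and \"Oberg \cite{JO03} with Ibragimov's moment recursion \cite{Ibr62}.

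The three theorems are proved in Sections \ref{sec1}, \ref{sec2} and \ref{sec3}.

\section{Proof of Theorem \ref{thm1}}\label{sec1}

In this section and the next, $K=r+1\ge3$ and $\tau(y)=2y$ is the doubling map. We first construct a $\tau$-invariant measure, and then change coordinates so that it becomes $\lambda$. For $k\ge1$, let $\PP_k$ be the space of real trigonometric polynomials of degree at most $2^k$. We use the classical approximation theorems of Jackson and Fej\'er and the inequality of Bernstein, for which see \cite{Zyg59}.

\subsection{Weights of finite range}

A \emph{weight} is a H\"older function $g:\T\to(0,1)$ with $g(y)+g(y+\frac12)=1$. Its transfer operator is
\[
Lf(y)=\sum_{\tau z=y}g(z)f(z).
\]
We say that $g$ has \emph{range} $m$ if $L^{k+m}P$ is constant for all $k\ge1$ and $P\in\PP_k$. The weight $g=1/2$ has range $1$.

Fix a weight of range $m$. For every continuous $f$, the functions $L^nf$ converge uniformly to a constant $\nu(f)$. This defines a probability measure $\nu$ with $\nu(Lf)=\nu(f)$, which is $\tau$-invariant, mixing and of full support. By Jackson's theorem, a Lipschitz function $f$ lies within $C2^{-k}\Lip(f)$ of $\PP_k$. Hence
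\begin{equation}\label{osc}
\osc(L^nf)\le C\,2^{m-n}\Lip(f),\qquad n\ge0 .
\end{equation}
Let $(Y_t)_{t\in\Z}$ be the stationary process with marginal law $\nu$ and $Y_{t+1}=\tau Y_t$. The $\sigma$-fields $\sigma(Y_t)$ decrease with $t$, and
\[
E\left(f(Y_{t-n})\mid Y_t\right)=L^nf(Y_t).
\]

A random variable is \emph{located} on an interval of integers $[a,b)$ if it has the form $P(Y_a)$ with $P\in\PP_{b-a}$. It is then located on every larger interval. Put
\[
d=m+K .
\]
Two intervals $[a,b)$ and $[a',b')$ are \emph{apart} if $a'\ge b+d$ or $a\ge b'+d$.

\begin{lemma}\label{indep}
Let $G$ be a product of variables located on subintervals of $[a,b)$. Suppose that, after the removal of at most $K$ factors, these subintervals are pairwise disjoint. Then $E(G\mid Y_{b+d})=EG$.
\end{lemma}

{\em Proof.}
Disjoint intervals have distinct right endpoints. Thus $G$ is a trigonometric polynomial in $Y_a$ of degree at most $(K+2)2^{b-a}\le2^{b-a+K}$, and the definition of the range applies. \hfill $\Box$

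\medskip

In particular, expectations factorize over products of this kind which lie in intervals that are pairwise apart.

\subsection{The perturbation}

The data of a perturbation are two positive integers $\ell,N$ and a function $u$ such that
\begin{equation}\label{data}
N\ge2\ell,\qquad N\ge8d,\qquad u\in\PP_\ell,\qquad |u|\le1,\qquad \nu(u)=0 .
\end{equation}
Its size is measured by
\[
\eta=\sup_{i\ge0}\left\|L^iu-(L^{i+1}u)\circ\tau\right\|_\infty\le2 .
\]
The \emph{blocks} of an integer $s$ are the $K$ intervals $[s+iN,s+iN+\ell)$, $0\le i<K$. They are pairwise apart. We put
\[
h=\prod_{i=0}^{K-1}u\circ\tau^{iN},\qquad h_s=h(Y_s),
\]
so that $h_s$ has one factor located on each block of $s$.

Two integers $s,s'$ are \emph{neighbours} if some block of $s$ is not apart from some block of $s'$. Equivalently, $|s-s'-iN|<\ell+d$ for some integer $i$ with $|i|<K$. Neighbours satisfy $|s-s'|<KN$. The set $\Gamma(s)$ of neighbours of $s$ contains $s$ and has at most $\Delta$ elements, where
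\[
\Delta=4K(\ell+d).
\]
Let $p=1/(8\Delta)$. A finite set $\Sc\subset\Z$ is \emph{free} if no two distinct elements of it are neighbours. For such a set we put
\[
h_\Sc=\prod_{s\in\Sc}p\,h_s,\qquad h_\emptyset=1 .
\]

\begin{lemma}\label{vanish}
Let $G$ be a product of at most $K$ located variables, and let $\Sc$ be free. Suppose that a block $[a,a+\ell)$ of an element of $\Sc$ is apart from the intervals of all factors of $G$. Then $E(Gh_\Sc\mid Y_t)=0$ for all $t\ge a+\ell+d$.
\end{lemma}

{\em Proof.}
The block is also apart from all other blocks of $\Sc$. We may thus write $Gh_\Sc=G_-\,u(Y_a)\,G_+$, where $G_-$ collects the factors to its left and $G_+$ is a function of $Y_{a+\ell+d}$. By Lemma \ref{indep}, $E(G_-\mid Y_a)$ is constant and $E(u(Y_a)\mid Y_{a+\ell+d})=0$. \hfill $\Box$

\medskip

For a finite set $V\subset\Z$ and real numbers $w=(w_s)$, the independence polynomial is
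\[
Z(V;w)=\sum_{\Sc\subset V\ {\rm free}}\ \prod_{s\in\Sc}w_s .
\]
The next lemma is a variant of standard estimates, see \cite{She85,SS05}.

\begin{lemma}\label{shearer}
If $|w_s|\le p$ for all $s$, then $Z(V;w)>0$. For $s\in V$, the ratio $Q_s(w)=Z(V\setminus\Gamma(s);w)/Z(V;w)$ is at most $4/3$. If also $|w'_s|\le p$ for all $s$, then
\[
|Q_s(w)-Q_s(w')|\le19\Delta\,\varepsilon_s,\qquad
\varepsilon_s=\sup_t\,2^{-|s-t|/(KN)}|w_t-w'_t| .
\]
\end{lemma}

{\em Proof.}
Let $\rho_s(V;w)=Z(V;w)/Z(V\setminus\{s\};w)$. We show by induction on $|V|$ that
\begin{equation}\label{rho}
|\rho_s(V;w)-1|\le2p,\qquad|\rho_s(V;w)-\rho_s(V;w')|\le4\varepsilon_s .
\end{equation}
Consider a product $\Pi(w)$ of at most $\Delta$ ratios $\rho_t(V_t;w)$ with $t\in\Gamma(s)$, each of which satisfies (\ref{rho}). As $2p\Delta=1/4$, this product and all its subproducts lie in $[3/4,4/3]$. As $\varepsilon_t\le2\varepsilon_s$ for $t\in\Gamma(s)$, we get
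\begin{equation}\label{Pi}
\left|\frac1{\Pi(w)}-\frac1{\Pi(w')}\right|\le\frac{16}9\cdot\frac43\,\Delta\cdot8\varepsilon_s\le19\Delta\,\varepsilon_s .
\end{equation}
Now
\[
\rho_s(V;w)=1+w_s\,\frac{Z(V\setminus\Gamma(s);w)}{Z(V\setminus\{s\};w)}=1+\frac{w_s}{\Pi(w)},
\]
where $\Pi$ is such a product over proper subsets of $V$, obtained by removing the neighbours of $s$ one at a time. The induction hypothesis gives the bounds $4p/3$ and $(4/3+19/8)\varepsilon_s$, which prove (\ref{rho}). Finally, $1/Q_s$ is itself a product of the same kind, so (\ref{Pi}) applies to it. \hfill $\Box$

\medskip

We can now perturb the weight. We write $\nu'$ for the measure associated with the new weight, and $E'$ for the expectation of a function of $(Y_t)$ when the marginal law is $\nu'$.

\begin{proposition}\label{step}
Assume (\ref{data}), and let $N$ be larger than a constant depending only on $g$, $m$ and $K$. There is a weight $g'=gR$ of range $4KN$ with the following properties.
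\begin{itemize}
\item[(a)] For every located variable $G$,
\[
E'G=\sum_{\Sc\ {\rm free}}E(Gh_\Sc),
\]
and only finitely many terms are nonzero.
\item[(b)] If $G$ is a product of at most $r$ variables, each located on an interval of length at most $N/4$, then $E'G=EG$.
\item[(c)] We have $|R-1|\le\eta$ and $|R(y)-R(y')|\le(\eta+N^{-1})\,|y-y'|^{1/(2KN)}$.
\end{itemize}
\end{proposition}

{\em Proof.}

{\em Step 1: definition of $R$.}
Let $w_s=p\,h\circ\tau^s$ for $s\ge0$, and $w_s=p\,L^{-s}h$ for $s<0$. Thus $w_s(Y_0)=E(ph_s\mid Y_0)$, and $w_s=0$ for $s\le-\ell-d$ by Lemma \ref{vanish}. Any two elements of
\[
\Cc=(-\ell-d,0]\cap\Z
\]
are neighbours. For every free set $\Sc$ we therefore have
\[
E(h_\Sc\mid Y_0)=\prod_{s\in\Sc}w_s(Y_0).
\]
Indeed, both sides vanish if $\min\Sc\le-\ell-d$, and otherwise $\Sc$ has at most one negative element. For $M\ge1$, put $W_M(y)=Z\big((-\ell-d,M);w(y)\big)$. This function is positive by Lemma \ref{shearer}, and $W_M(Y_0)$ is the sum of $E(h_\Sc\mid Y_0)$ over all free $\Sc\subset(-\infty,M)$. Consequently, for every trigonometric polynomial $P$ and every $n\ge0$,
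\begin{equation}\label{LW}
L^n(PW_{M+n})(Y_n)=\sum_{\Sc\subset(-\infty,M+n)\ {\rm free}}E\left(P(Y_0)h_\Sc\mid Y_n\right).
\end{equation}
Taking $P=1$ and using stationarity, we obtain $LW_{M+1}=W_M$. Hence the function
\[
R_M=\frac{W_{M+1}}{W_M\circ\tau}
\]
satisfies $LR_M=1$.

Let $V=(-\ell-d,M]$ and $\tilde w_s=w_{s-1}\circ\tau$. Then $W_{M+1}=Z(V;w)$ and $W_M\circ\tau=Z(V;\tilde w)$. The families $w$ and $\tilde w$ differ only on $\Cc$, and a free set contains at most one element of $\Cc$. It follows that
\begin{equation}\label{RM}
R_M=1+\sum_{s\in\Cc}(w_s-\tilde w_s)\,Q_s(\tilde w).
\end{equation}
For $s\in\Cc$ we have $|s|<N$, and therefore
\[
w_s-\tilde w_s=p\left(L^{|s|}u-(L^{|s|+1}u)\circ\tau\right)\prod_{i=1}^{K-1}u\circ\tau^{iN+s}.
\]
So $|w_s-\tilde w_s|\le p\eta$. Since $p\,|\Cc|=1/(32K)$, we get $|R_M-1|\le\eta/(24K)$. Increasing $M$ amounts to changing $\tilde w_t$, for $t>M$ only, from zero to its true value. By Lemma \ref{shearer}, $R_M$ converges uniformly to a function $R$. This limit is positive, and it satisfies $LR=1$ and $|R-1|\le\eta/(24K)$.

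\medskip

{\em Step 2: continuity of $R$.}
Let $\delta=|y-y'|$. If $\delta>2^{-4KN}$, then $\delta^{1/(2KN)}>1/4$, and (c) follows from the last bound. Assume now that $\delta\le2^{-4KN}$. Let $\gamma\le1/4$ be a H\"older exponent of $g$, and let $C_g$ denote constants depending only on $g$. Pairing the preimages of $y$ and $y'$ gives, for all $i\ge0$,
\[
|L^ih(y)-L^ih(y')|\le C_g\delta^\gamma+\Lip(h)\,\delta .
\]
The degree of $h$ is at most $2^{KN}$, so $\Lip(h)\le2\pi2^{KN}\le2\pi\delta^{-1/4}$ by Bernstein's inequality. It follows that for $t\le\frac12\log_2(1/\delta)$ both $w_t$ and $\tilde w_t$ vary by at most $pC_g\delta^\gamma$ between $y$ and $y'$. For larger $t$ they vary by at most $2p$, and $2^{-|s-t|/(KN)}\le\delta^{1/(2KN)}$ for $s\in\Cc$. By Lemma \ref{shearer}, $Q_s(\tilde w)$ varies by at most $C_g\delta^\gamma+5\delta^{1/(2KN)}$. Inserting this in (\ref{RM}) and letting $M\to\infty$, we find
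\[
|R(y)-R(y')|\le C_g\delta^\gamma+\eta\,\delta^{1/(2KN)} .
\]
If $N$ is large, then $C_g\delta^\gamma\le N^{-1}\delta^{1/(2KN)}$ for all $\delta\le2^{-4KN}$. This proves (c), and shows that $g'=gR$ is a weight.

\medskip

{\em Step 3: the range of $g'$.}
Let $L'$ be the transfer operator of $g'$. The product of the values of $R$ along an orbit telescopes, so that
\begin{equation}\label{Lprime}
(L')^nP=\lim_{M\to\infty}\frac{L^n(PW_{M+n})}{W_M}.
\end{equation}
Let $P\in\PP_k$ and $n=k+4KN$. We apply Lemma \ref{vanish} to the first block of each element of $\Sc$. It shows that $\Sc$ contributes to (\ref{LW}) only if $\Sc=\Sc_1\cup\Sc_2$ with
\[
\Sc_1\subset(-\ell-d,\,k+d),\qquad\Sc_2\subset(n-\ell-d,\,M+n).
\]
The interval $[0,k)$ and the blocks of $\Sc_1$ lie to the left of $k+2KN$, while the blocks of $\Sc_2$ lie to the right of $n-N$. Thus the union of any two such free sets is free, and Lemma \ref{indep} gives
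\[
E\left(P(Y_0)h_{\Sc_1}h_{\Sc_2}\mid Y_n\right)=E\left(P(Y_0)h_{\Sc_1}\right)E\left(h_{\Sc_2}\mid Y_n\right).
\]
The sum of the last factor over $\Sc_2$ is $W_M(Y_n)$. By (\ref{Lprime}), $(L')^nP$ is therefore the constant $\sum_{\Sc_1}E(P(Y_0)h_{\Sc_1})$. Hence $g'$ has range $4KN$, and this constant is $\nu'(P)$. All other free sets give $E(P(Y_0)h_\Sc)=0$ by Lemma \ref{vanish}. By stationarity, this proves (a).

Finally, an interval which fails to be apart from two blocks of the same integer has length greater than $N-\ell-2d\ge N/4$. In the situation of (b), every integer thus has a block which is apart from all the intervals of $G$, because $K>r$. Only $\Sc=\emptyset$ contributes to (a), and (b) follows. \hfill $\Box$

\subsection{Passage to the limit}\label{limit}

Starting from $g_0=1/2$, we apply Proposition \ref{step} repeatedly. This gives weights $g_j=g_{j-1}R_j$ with measures $\nu_j$. In this subsection the data are arbitrary, except that
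\begin{equation}\label{sizes}
N_1<N_2<\cdots,\qquad\eta_j\le2^{-j-3}.
\end{equation}
The weights converge uniformly to a continuous function $g_\infty$ with values in $[1/4,3/4]$. By (b), the sequence $\nu_j(P)$ is eventually constant for every trigonometric polynomial $P$. So $\nu_j$ converges weakly to a $\tau$-invariant measure $\mu$, which is also invariant under the transfer operator of $g_\infty$. Again by (b), if $P_1,\dots,P_r\in\PP_k$ and $n_1,\dots,n_r\ge0$, then
\begin{equation}\label{frozen}
\mu\Big(\prod_{i=1}^rP_i\circ\tau^{n_i}\Big)=\nu_j\Big(\prod_{i=1}^rP_i\circ\tau^{n_i}\Big)\quad\mbox{whenever }N_{j+1}\ge4k .
\end{equation}
Take the least such $j$. Either $j=0$ or $N_j<4k$, so $g_j$ has range $16Kk$. We conclude that
\begin{equation}\label{exact}
\mu\Big(\prod_{i=1}^rP_i\circ\tau^{n_i}\Big)=\prod_{i=1}^r\mu(P_i)\quad\mbox{if }n_{i+1}-n_i\ge17Kk\mbox{ for all }i .
\end{equation}
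The constant $17K$ does not depend on the perturbations, and this is why the limit is exponentially mixing.

A dyadic arc of length $2^{-k}$ has $\mu$-measure between $4^{-k}$ and $(3/4)^k$. Hence $H(y)=\mu([0,y])$ is a homeomorphism of $\T$ which sends $\mu$ to $\lambda$. It is H\"older with exponent $\log_2(4/3)$, and
\begin{equation}\label{Hinv}
|H^{-1}(x)-H^{-1}(x')|\le4|x-x'|^{1/2}.
\end{equation}
We define
\[
T=H\circ\tau\circ H^{-1}.
\]
This map preserves $\lambda$. If $\tau$ is injective on an arc $A$, the transfer operator of $g_\infty$ sends $1_A/g_\infty$ to $1_{\tau A}$, so $\mu(\tau A)=\int_Ag_\infty^{-1}\,d\mu$. It follows that $T$ is $C^1$, with
\begin{equation}\label{Tprime}
T'=1/(g_\infty\circ H^{-1})\in[4/3,4].
\end{equation}

\begin{proposition}\label{lim}
The map $T$ is exponentially mixing of order $r$. For every regular $f$ and every $\varepsilon>0$, there is a trigonometric polynomial $\varphi$ with rational coefficients such that
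\[
\sup_{n\ge1}\frac1n\Var_\mu\Big(\sum_{i=0}^{n-1}(f\circ H-\varphi)\circ\tau^i\Big)\le\varepsilon^2 .
\]
\end{proposition}

{\em Proof.}
If $f$ is Lipschitz, then $f\circ H$ is H\"older. Its Fej\'er mean of degree $2^k$ is bounded by $\sup|f|$, and lies within $C(3/4)^k\|f\|$ of $f\circ H$. Choose $k$ as the integer part of $\min_i(n_{i+1}-n_i)/(17K)$. Then (\ref{exact}) gives (\ref{mix}).

If $f$ is regular, we apply the same approximation to the functions in (\ref{reg}). We obtain uniformly bounded $P_k\in\PP_k$ with $\|f\circ H-P_k\|_{L^1(\mu)}\le C\theta^k$ for some $\theta<1$. Let $v=f\circ H-P_k$. The covariance of $v$ and $v\circ\tau^i$ is $O(\theta^k)$ for all $i$. For $i\ge17Kk$ it is $O(\theta^{i/(17K)})$, as we see from (\ref{exact}) after replacing $f\circ H$ by $P_{\lfloor i/(17K)\rfloor}$. The sum of the absolute covariances is therefore $O(k\theta^k)$, which is small for large $k$. By (\ref{exact}), the corresponding sum for $P\in\PP_k$ is $O(k\|P\|_\infty^2)$. We may thus replace $P_k$ by a nearby element of $\PP_k$ with rational coefficients. \hfill $\Box$

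\subsection{The choice of the perturbations}

In this subsection $S_n\varphi=\sum_{i<n}\varphi\circ\tau^i$ when $\varphi$ is a trigonometric polynomial, and $\zeta$ is a standard normal variable. Let $g$ be a weight of finite range. A trigonometric polynomial $\varphi$ is \emph{normalized} if $\nu(\varphi)=0$ and $\nu((S_n\varphi)^2)/n\to1$.

For such a $\varphi$, the series $v=\sum_{i\ge1}L^i\varphi$ is a finite sum, and $L(\varphi-v\circ\tau+v)=0$. So $\varphi(Y_t)$ is the sum of a bounded, stationary and ergodic reversed martingale difference and a bounded coboundary. Its partial sums obey the functional CLT, see \cite{Gor69} and \cite[Theorem 23.1]{Bil68}. By Azuma's inequality, all moments of $S_n\varphi/\sqrt n$ are bounded, and hence converge to those of $\zeta$.

\begin{proposition}\label{moment}
There are constants $c_K,C_K>0$, depending only on $K$, with the following property. Let $g$ be a weight of finite range and let $\varphi$ be normalized. For every sufficiently large $q$, with
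\[
\ell=2q,\qquad N=4q,\qquad n=KN,
\]
one can choose $u$ so that $\eta\le C(g,\varphi)N^{-1/2}$ and
\begin{equation}\label{nongauss}
E'\left(S_n\varphi/\sqrt n\right)^K\ge E\zeta^K+c_K,\qquad E'\left(S_n\varphi/\sqrt n\right)^{2K}\le C_K .
\end{equation}
\end{proposition}

{\em Proof.}
Fix $k$ with $\varphi\in\PP_k$. The implied constants below may depend on $g$, $\varphi$ and $K$, but not on $q$. Let $u_0=\sin(S_q\varphi/\sqrt q)$, and let $u_1$ be its Fej\'er mean of degree $2^\ell$. Since $\Lip(u_0)=O(2^q/\sqrt q)$, we have $\|u_1-u_0\|_\infty=O(q2^{-q})$. We take
\[
u=\tfrac12\left(u_1-\nu(u_1)\right),
\]
so that (\ref{data}) holds for large $q$.

\medskip

{\em The bound on $\eta$.}
If $y'=y+\frac12$, then
\[
L^iu(y)-L^{i+1}u(\tau y)=g(y')\left(L^iu(y)-L^iu(y')\right).
\]
It is thus enough to show that $L^iu_0(y)-L^iu_0(y')=O(q^{-1/2})$, uniformly in $i$ and $y$. For $i\ge q$ this follows from (\ref{osc}). For $i<q$ we have $L^iu_0(y)=L^if_c(y)$, where
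\[
f_c=\sin\left((S_i\varphi+c)/\sqrt q\right),\qquad c=S_{q-i}\varphi(y).
\]
Replacing $y$ by $y'$ changes $c$ by at most $2\|\varphi\|_\infty$, and hence changes $f_c$ by $O(q^{-1/2})$. For fixed $c$ we have $\Lip(f_c)=O(2^i/\sqrt q)$, so $\osc(L^if_c)=O(q^{-1/2})$ by (\ref{osc}). This proves the bound on $\eta$.

\medskip

{\em The moments.}
Write $S=S_n\varphi(Y_0)$. The variables $S^K$ and $S^{2K}$ are located on $[0,n+k+2K)$. Let $\Cc'$ be the set of integers none of whose blocks is apart from this interval. For large $q$,
\[
[0,3q]\subset\Cc'\subset(-\ell-d,\ N+k+2K+d),
\]
and $\Cc'$ has diameter at most $2N\le(K-1)N$. Since $\ell=N/2$, any two of its elements are neighbours. In particular $|\Cc'|\le\Delta$. By Lemma \ref{vanish} and Proposition \ref{step}(a),
\begin{equation}\label{one}
E'G=EG+p\sum_{s\in\Cc'}E(Gh_s)\qquad\mbox{for }G=S^K\mbox{ and }G=S^{2K}.
\end{equation}
This gives $E'S^{2K}\le\frac98ES^{2K}$. The second bound in (\ref{nongauss}) follows for large $q$, with $C_K=2E\zeta^{2K}$.

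Next, expand $S^K$ into products of $K$ factors $\varphi(Y_t)$, each located on $[t,t+k)$. Each of these intervals is apart from all blocks of $s$ except at most one. By Lemma \ref{vanish}, a product contributes to $E(S^Kh_s)$ only if every block has exactly one such interval not apart from it. For large $q$ the resulting $K$ groups lie in intervals that are pairwise apart, so the expectation factorizes. Moreover $E(u(Y_a)\varphi(Y_t))=0$ when $[t,t+k)$ is apart from $[a,a+\ell)$. Therefore
\begin{equation}\label{factor}
E(S^Kh_s)=K!\prod_{i=0}^{K-1}E\left(u(Y_{s+iN})\,S\right).
\end{equation}
If $(\zeta,\zeta')$ is a centered Gaussian vector with $\zeta$ standard, then $E(\zeta'\sin\zeta)=e^{-1/2}\Cov(\zeta,\zeta')$. The functional CLT and the uniform integrability of $S/\sqrt q$ now give
\[
\frac1{\sqrt q}\,E\left(u(Y_a)\,S\right)=\frac{e^{-1/2}}2\cdot\frac{|[a,a+q)\cap[0,n)|}q+o(1)
\]
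as $q\to\infty$. The error is uniform for $|a|\le2n$, as one sees by passing to subsequences along which $a/q$ converges. The main term is always nonnegative. It equals $e^{-1/2}/2$ for all $K$ factors in (\ref{factor}) when $0\le s\le3q$. As $p\,|\Cc'|\le1/8$ and $3qp\to3/(64K)$, we obtain from (\ref{one})
\[
\liminf_{q\to\infty}\frac{E'S^K-ES^K}{n^{K/2}}\ge\frac{3\,K!}{64K}\left(\frac{e^{-1/2}}{2\sqrt{4K}}\right)^K .
\]
Let $c_K$ be half of the right-hand side. Since $ES^K/n^{K/2}\to E\zeta^K$, the first bound in (\ref{nongauss}) follows. \hfill $\Box$

\bigskip

{\em Proof of Theorem \ref{thm1}.}
Let $(\varphi_j)_{j\ge1}$ be a sequence in which every trigonometric polynomial with rational coefficients occurs infinitely often. Suppose that $g_{j-1}$ has been constructed. If $\varphi_j$ has asymptotic variance zero under $\nu_{j-1}$, we take $u=0$ at stage $j$, so that $R_j=1$.

Otherwise, let $\bar\varphi_j$ be obtained from $\varphi_j$ by centering and normalizing with respect to $\nu_{j-1}$. Choose $n'_j\ge j$ so that the first $j$ moments of $S_{n'_j}\bar\varphi_j/\sqrt{n'_j}$ under $\nu_{j-1}$ are within $1/j$ of those of $\zeta$. Then apply Proposition \ref{moment} to $\bar\varphi_j$, and put $n_j=KN_j$.

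In both cases $N_j$ may be as large as we please. We require (\ref{sizes}). We also require that $\PP_{\lfloor N_j/4\rfloor}$ contain $\varphi_j$, the first $j$ powers of $S_{n'_j}\bar\varphi_j$, and the first $2K$ powers of $S_{n_{j-1}}\bar\varphi_{j-1}$, whenever these are defined. One more requirement is stated in the proof of (iv). Let $\mu$ and $T$ be as in Section \ref{limit}. By (\ref{frozen}), the mean and the covariances of $\varphi_j$ are the same under $\mu$ as under $\nu_{j-1}$, and all the moment estimates just arranged hold under $\mu$.

\medskip

Assertion (i) is contained in Proposition \ref{lim}.

\medskip

To prove (ii), let $\mathcal K$ be the set of laws on $\R$ whose moments of order $K$ and $2K$ satisfy the bounds (\ref{nongauss}). It is weakly compact and does not contain $N(0,1)$. Its distance $\delta_K$ from $N(0,1)$, in the bounded Lipschitz metric, is therefore positive. Let $f$ be regular and centered, and assume without loss of generality that $\sigma(f)=1$. Take $\varphi$ from Proposition \ref{lim} with $\varepsilon=\min\{\delta_K,1\}/8$. Its asymptotic standard deviation under $\mu$ is within $\varepsilon$ of $1$. Its centered and normalized version $\bar\varphi$ thus satisfies
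\[
\limsup_{n\to\infty}\frac1{\sqrt n}\left\|(S_nf)\circ H-S_n\bar\varphi\right\|_{L^2(\mu)}\le2\varepsilon .
\]
Let $j\to\infty$ through the indices with $\varphi_j=\varphi$. For these $\bar\varphi_j=\bar\varphi$. The law of $S_n\bar\varphi/\sqrt n$ belongs to $\mathcal K$ for $n=n_j$. By the method of moments, it tends to $N(0,1)$ along $n=n'_j$. Hence the laws of $S_nf/\sqrt n$ at the times $n_j$ and $n'_j$ stay at distance at least $\delta_K-4\varepsilon-o(1)\ge\delta_K/2-o(1)$ from each other. They cannot converge.

\medskip

For (iii), apply (ii) to $f=1_{\{\psi\le t\}}-F(t)$. We only have to check that $\sigma(f)>0$. Otherwise $f=v\circ T-v$ by Remark \ref{cob}. Then $e^{2\pi iv}$ is an eigenfunction of $T$ with eigenvalue $e^{-2\pi iF(t)}\ne1$, which is impossible because $T$ is mixing.

\medskip

For (iv), let $|x-x'|=e^{-t}$. By Proposition \ref{step}(c), Proposition \ref{moment} and (\ref{Hinv}), there is a constant $C_j$, independent of $N_j$, such that
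\begin{eqnarray*}
\left|R_j(H^{-1}x)-R_j(H^{-1}x')\right|&\le&C_jN_j^{-1/2}e^{-t/(4KN_j)}\\
&\le&C_j\min\left\{N_j^{-1/2},\ \sqrt{4K}\,t^{-1/2}\right\}.
\end{eqnarray*}
Choose $t_j$ such that $\Lambda(t)\ge2^jC_j\sqrt{4K}$ for $t\ge t_j$, and require $N_j\ge4^jC_j^2t_j$. The right-hand side is then at most $2^{-j}\Lambda(t)t^{-1/2}$ for every $t$. Since $g_\infty=\frac12\prod_jR_j$, summation over $j$ and (\ref{Tprime}) give (iv). \hfill $\Box$

\section{Proof of Theorem \ref{thm2}}\label{sec2}

We use the construction of Section \ref{limit} with other data. Let $P(y)=\cos2\pi y$. By Proposition \ref{step}(b), the mean and the covariances of $P$ keep their values for Lebesgue measure at every stage:
\begin{equation}\label{cos}
EP(Y_0)=0,\qquad E\left(P(Y_0)P(Y_s)\right)=\tfrac12\,1_{\{s=0\}} .
\end{equation}
At stage $j$ we take $\ell=1$ and $u=\varepsilon P$, where $0<\varepsilon\le2^{-j-4}$. Then $\eta\le2\varepsilon$, as required in (\ref{sizes}). The numbers $d$ and $p$ depend neither on $\varepsilon$ nor on $N$. Consider
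\[
G=\prod_{i=0}^{K-1}P(Y_{iN}),
\]
whose factors are located on the intervals $[iN,iN+1)$.

Let $N$ be large compared with $d$, and apply Proposition \ref{step}(a). By Lemma \ref{vanish}, only free sets $\Sc\subset[-d,d]$ contribute. The empty set contributes $EG=0$. By Lemma \ref{indep} and (\ref{cos}), the sets with one element contribute
\[
p\,\varepsilon^K\sum_{|s|\le d}\left(E\left(P(Y_0)P(Y_s)\right)\right)^K=p\,(\varepsilon/2)^K .
\]
There are at most $2^{2d+1}$ other sets, and each contributes at most $\varepsilon^{2K}$ in absolute value. We fix $\varepsilon$ so small that
\[
E'G\ge b_j:=\tfrac12\,p\,(\varepsilon/2)^K
\]
for all large $N$. Since $b_j$ does not depend on $N$, we can then choose $N_j$ with $a_{N_j}\le b_j$. We take $N_{j+1}$ so large that $G$ is located on an interval of length at most $N_{j+1}/4$. By (\ref{frozen}), the lower bound persists under $\mu$.

The resulting map $T$ is $C^1$ by (\ref{Tprime}), and exponentially mixing of order $r$ by Proposition \ref{lim}. The function $f=P\circ H^{-1}$ is centered, is H\"older by (\ref{Hinv}), and satisfies the required inequality for $n=N_1,N_2,\dots$ \hfill $\Box$

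\section{Proof of Theorem \ref{thm3}}\label{sec3}

Let $b\ge2$ be the absolute value of the degree of $T$, and put $\kappa_0=\min|T'|$ and $\kappa_1=\max|T'|$. The preimages of a fixed point cut $\T$ into $b$ arcs, each of which is mapped onto the circle. Let $\xi_i(x)$ be the label of the arc containing $T^ix$. Prescribing $\xi_0,\dots,\xi_{k-1}$ defines a \emph{$k$-cylinder}, which is an arc of length between $\kappa_1^{-k}$ and $\kappa_0^{-k}$. We ignore the countably many endpoints.

Let $\phi(n,m)$ be the supremum of $|\lambda(B\mid B')-\lambda(B)|$ over all $B\in\sigma(\xi_0,\dots,\xi_{n-1})$ and all sets $B'=T^{-(n+m)}B''$ of positive measure.

\begin{lemma}\label{phi}
For every $A>0$, we have $\max_{n\le Am}\phi(n,m)\to0$ as $m\to\infty$.
\end{lemma}

{\em Proof.}
Let $\pi^n_y$ be the conditional law of $(\xi_0,\dots,\xi_{n-1})$ given $T^nx=y$. It is generated by moving $n$ times from the current point to one of its preimages $z$, chosen with probability $1/|T'(z)|$. Suppose that $y$ and $y'$ lie in the same $k$-cylinder. After $i$ identical choices, the two current points are within $\kappa_0^{-k-i}$ of each other. The transition probabilities are bounded below. By the chain rule, the relative entropy of $\pi^n_y$ with respect to $\pi^n_{y'}$ is thus at most
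\[
C\sum_{i=k+1}^{k+n}\omega_{T'}(\kappa_0^{-i})^2 .
\]
By (\ref{modulus}) and Pinsker's inequality,
\begin{equation}\label{tv}
\|\pi^n_y-\pi^n_{y'}\|_{TV}\to0\quad\mbox{as }k\to\infty,
\end{equation}
uniformly in $y,y'$ and $n$, as long as $n/k$ stays bounded.

Let $k=\lfloor\varepsilon m\rfloor$, with a small fixed $\varepsilon>0$. For a $k$-cylinder $I$, let $\bar\pi_I$ be the average of $\pi^n_z$ over $z\in I$. Let $p_y(I)$ be the conditional probability that $T^nx\in I$, given $T^{n+m}x=y$. By (\ref{tv}), the law of $(\xi_0,\dots,\xi_{n-1})$ given $T^{n+m}x=y$ is within $o(1)$ of $\sum_Ip_y(I)\bar\pi_I$. Its unconditional law is $\sum_I\lambda(I)\bar\pi_I$. It remains to compare $p_y$ with $\lambda$.

Now $p_y$ is the law of the first $k$ symbols under $\pi^m_y$. Let $I'$ be the $k$-cylinder containing $y$. By (\ref{tv}) again, $p_y$ is within $o(1)$ of the law $I\mapsto\lambda(I\cap T^{-m}I')/\lambda(I')$. Approximating the indicators of the arcs $I$ and $I'$ by trapezoids of slope $\theta^{-m/3}$, we get from (\ref{mix})
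\[
\left|\lambda(I\cap T^{-m}I')-\lambda(I)\lambda(I')\right|\le C\theta^{m/3}.
\]
Hence this last law is within $Cb^k\kappa_1^k\theta^{m/3}$ of $I\mapsto\lambda(I)$. This tends to $0$ if $\varepsilon$ is small enough. \hfill $\Box$

\medskip

We shall use Ibragimov's covariance inequality \cite{Ibr62}. If $G$ is a function of $\xi_0,\dots,\xi_{n-1}$ and $G'$ is a function of $T^{n+m}x$, then
\begin{equation}\label{ibr}
|\Cov(G,G')|\le2\phi(n,m)^{1/a}\,\|G'\|_a\|G\|_{a'},\qquad\frac1a+\frac1{a'}=1 .
\end{equation}
For a regular $f$, let $f_k$ be its conditional expectation given the $k$-cylinders. By (\ref{mix}) and (\ref{reg}), there are $C$ and $\theta_1<1$ such that
\begin{equation}\label{approx}
\|f-f_k\|_4\le C\theta_1^k,\qquad|\Cov(f,f\circ T^k)|\le C\theta_1^k .
\end{equation}

\begin{lemma}\label{four}
Let $f$ be regular and centered, with $|f|\le1$ and $\|f\|_1\le2\delta\le1$. Put $D=|\log\delta|$. Then, for all $n\ge1$,
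\[
\|S_nf\|_4\le C\,B(n),\qquad B(n)=\sqrt{n\delta D}+n^{1/3}\delta^{1/4}D,
\]
where $C$ depends only on $T$ and on the constants in (\ref{approx}).
\end{lemma}

{\em Proof.}
The covariances of $f$ are bounded by $\min\{2\delta,C\theta_1^k\}$, so $\|S_nf\|_2\le C\sqrt{n\delta D}$. Put $M_n=\|S_nf\|_4$, and fix $\varepsilon>0$ with $2(3\varepsilon)^{1/3}\le0.02$. Let $n_0=C_0D$, where $C_0$ is a large constant. For $n\le n_0$ we have $M_n\le n(2\delta)^{1/4}\le2C_0B(n)$.

For $n>n_0$, put $n_1=\lfloor n/2\rfloor$, $n_2=n-n_1$ and $m=\lceil\varepsilon n\rceil$, and let
\[
G=S_{n_1}f_m,\qquad G'=(S_{n_2}f)\circ T^{n_1+2m}.
\]
If $C_0$ is large, (\ref{approx}) gives $\|G-S_{n_1}f\|_4\le\sqrt\delta$. Hence
\[
\|S_nf-G-G'\|_4\le2M_{2m}+\sqrt\delta .
\]
Let $M$ be the larger of the $L^4$ norms of $G$ and $G'$, and $s$ the larger of their $L^2$ norms. The variable $G$ depends only on the first $n_1+m$ symbols. With $\phi=\phi(n_1+m,m)$, inequality (\ref{ibr}) gives
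\[
\int|G|^i|G'|^{4-i}\,d\lambda\le sM^3+2\phi^{1/4}M^4,\qquad i=1,2,3 .
\]
By Lemma \ref{phi}, $\phi$ is as small as we wish if $C_0$ is large. Thus
\[
\|G+G'\|_4^4\le(2+28\phi^{1/4})M^4+14sM^3\le(1.2\,M+3s)^4 ,
\]
and we arrive at
\[
M_n\le1.2\max\{M_{n_1},M_{n_2}\}+2M_{2m}+C\sqrt{n\delta D}.
\]
We may assume that $n_2\le0.51\,n$ and $2m\le3\varepsilon n$. For $n'\le n$ we have $B(n')\le(n'/n)^{1/3}B(n)$. Since $1.2\cdot0.51^{1/3}+0.02<0.98$, the lemma follows by induction on $n$. \hfill $\Box$

\bigskip

{\em Proof of Theorem \ref{thm3}.}
Let $f$ be regular and centered. After rescaling, Lemma \ref{four} with $\delta=1/2$ gives $\|S_nf\|_4=O(\sqrt n)$. Fix an integer $A$ and a small $\varepsilon>0$, and cut $[0,n)$ into $A$ blocks of length $q=\lfloor n/A\rfloor$. Put $m=\lceil\varepsilon q\rceil$. Discard the fewer than $A$ remaining terms and the last $2m$ terms of each block, and replace $f$ by $f_m$. This changes the sum over each block, divided by $\sqrt n$, by at most $C\sqrt{\varepsilon/A}+o(1)$ in $L^2$. By Lemma \ref{phi}, the joint law of the modified block sums is within $o(1)$ of the product of its marginals. Since $\varepsilon$ is arbitrary,
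\[
\int e^{itS_nf/\sqrt n}\,d\lambda-\left(\int e^{itS_qf/\sqrt n}\,d\lambda\right)^A\to0\quad\mbox{as }n\to\infty .
\]
By the fourth moment bound, the integral in parentheses equals
\[
1-\frac{t^2\sigma^2(f)}{2A}+O(|t|^3A^{-3/2})+o(1).
\]
Letting $A\to\infty$, we obtain the CLT.

\medskip

Now let $\psi$ be admissible. The variables $F(X_i)$ are uniform on $[0,1]$. If $V_n$ is their empirical process, then $U_n=V_n\circ F$ almost surely, so it is enough to treat $V_n$. Its finite-dimensional distributions converge to centered normal laws, by the CLT just proved and the Cram\'er--Wold device.

Choose $J$ with $2^{-J}\le n^{-2/3}<2^{1-J}$. For $1\le j\le J$, let $\Omega_j$ be the largest absolute increment of $V_n$ over a dyadic interval of length $2^{-j}$. The centered indicators involved satisfy (\ref{approx}) with common constants. By Lemma \ref{four}, each such increment has fourth moment at most
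\[
C\left(2^{-2j}j^2+n^{-2/3}2^{-j}j^4\right)\le C'2^{-2j}j^4 .
\]
Hence $\|\Omega_j\|_4\le Cj2^{-j/4}$. We chain along the dyadic approximations of $t$, and use the monotonicity of the empirical distribution function at the last level. For $j_0<J$ this gives
\[
\sup_{0\le t\le1}\left|V_n(t)-V_n\left(2^{-j_0}\lfloor2^{j_0}t\rfloor\right)\right|\le\sum_{j=j_0+1}^J\Omega_j+\Omega_J+\sqrt n\,2^{-J}.
\]
Therefore
\[
\lim_{j_0\to\infty}\limsup_{n\to\infty}\Big\|\sup_{|s-t|\le2^{-j_0}}|V_n(s)-V_n(t)|\Big\|_4=0 .
\]
By Theorem 15.5 of \cite{Bil68}, the sequence $V_n$ is tight in $D[0,1]$, and its limit has continuous paths. \hfill $\Box$

\section{Examples}\label{examples}

The counterexamples can be transferred to other familiar systems.

\subsection*{The doubling map}

Before the change of coordinates, the proof of Theorem \ref{thm1} provides a non-atomic, fully supported measure $\mu$ which is invariant under $y\mapsto2y$. By (\ref{exact}) and Fej\'er approximation, this system is exponentially mixing of order $r$. The variables $\cos(2\pi2^iy)$ are centered and orthogonal under $\mu$, as in (\ref{cos}). Theorem \ref{thm1}(ii), applied to the H\"older function $\cos(2\pi H^{-1})$, shows that
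\[
\frac1{\sqrt n}\sum_{i=0}^{n-1}\cos(2\pi2^iy)
\]
has no limit in distribution under $\mu$. So if the invariant measure is allowed to be singular, no amount of smoothness of the map and of the observable restores the CLT.

\subsection*{Hyperbolic attractors}

Let $T$ be given by Theorem \ref{thm1} or Theorem \ref{thm2}. On the solid torus $\T\times\{z\in{\mathbb C}:|z|\le1\}$, consider the solenoid map
\[
\Phi(x,z)=\left(Tx,\ \tfrac1{10}z+\tfrac12e^{2\pi ix}\right).
\]
The two preimages of a point under $T$ are at distance at least $1/4$, so $\Phi$ is a $C^1$ embedding. It is invertible on its attractor. As the fibres are contracted, $\lambda$ has a unique invariant lift $\hat\lambda$, and almost every point of the solid torus, with respect to volume, is generic for $\hat\lambda$.

For a Lipschitz function $f$ on the solid torus, $f\circ\Phi^k$ is within $10^{-k}\|f\|$ of the function $x\mapsto f(\Phi^k(x,0))$, whose norm is at most $C^k\|f\|$. Apply (\ref{mix}) to these functions, with $k$ a small multiple of the least gap. We find that $(\Phi,\hat\lambda)$ is exponentially mixing of order $r$. The negative conclusions of Theorem \ref{thm1}, respectively Theorem \ref{thm2}, hold for it, since they hold for observables depending on $x$ alone. Using $(\tau,\mu)$ in place of $(T,\lambda)$ gives the same conclusions for the real analytic Smale--Williams solenoid, with the lift of $\mu$ as invariant measure.

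\end{document}
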